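# Robust replacement of control arms by external controls in a sequence of trials

Claude

*Autonomous unpublished manuscript*

**Abstract.** Replacing a randomized control arm with external controls can cut a trial's sample size by a factor of four. Within one trial, this saving requires either an assumption about bias or an inflated type I error. We show that, across infinitely many trials, the total inflation can be kept finite. We construct designs whose type I error inflation, summed over all trials, is bounded by a constant for arbitrary biases, and which use little more than the single-arm sample size when the biases are small. The designs learn the bias bound that a sensitivity analysis would ordinarily assume. In the Gaussian model we find the optimal trade-off among all sequential designs. Coming within a factor $1+x$ of the single-arm sample size costs total inflation of order $x^{-2}$, and adapting to an unknown bias bound costs order $x^{-3}$. We obtain the exact constant for the first problem, and for the second when the range of bias bounds is sufficiently small. If sample sizes are fixed before each trial, any saving entails infinite total inflation.

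## 1. Introduction

External controls are attractive when patients are scarce (Pocock, 1976), but they may differ from trial participants in unmeasured ways. Karlsson et al. (2024) protect against such differences with randomization-aware estimators, which use external data only to predict outcomes. These estimators retain the sampling error of the randomized control arm. The larger prize is to dispense with most of that arm while still relying on randomization, rather than exchangeability, for validity.

For a single trial, the known results are negative. Strict type I error control typically precludes power gains from borrowing (Kopp-Schneider et al., 2020), and valid confidence intervals cannot adapt to an unknown bias bound (Low, 1997; Armstrong and Kolesár, 2018; Chen et al., 2021). Recent methods therefore accept inflation in every trial (Calderazzo et al., 2025) or index inference by an assumed bias bound (Kimura and Tamano, 2026; Lin et al., 2026). Others learn about bias from earlier studies, assuming that these resemble the new one (Tan and Zrnic, 2026; Wu et al., 2026).

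We consider a sequence of trials with no assumed relation among their biases. We show that very small, occasionally extended control arms make all but finitely many of the trials valid (Theorem 1). We then find the least total inflation compatible with nearly full efficiency (Theorem 2), and show that the option to extend the control arm is necessary (Theorem 3).

The construction draws on older ideas. Partial inspection with guarantees for an arbitrary production process goes back to Wald and Wolfowitz (1945) and Lieberman (1953). Our audits are one-sided sequential tests, related to tests of power one (Robbins, 1970), and our accounting resembles mistake bounds in online learning (Littlestone, 1988). Online conformal methods also allow arbitrary sequences (Gibbs and Candès, 2021), but they observe each target afterwards and let overcoverage offset undercoverage. Neither happens here.

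## 2. Study design, data structure, and causal estimands

**Study design and data structure:** Trials $t=1,2,\ldots$ are run in succession, possibly for different treatments and populations. Trial $t$ comes with a function $h_t$, fitted to external controls, that predicts the control outcome from covariates $X$. A *program* is a possibly randomized rule for designing and analyzing every trial. It may use all earlier results.

**Sampling model:** Let $P_t$ be the law of the covariates and potential outcomes $(X,Y^0,Y^1)$ in trial $t$. A *scenario* specifies $(P_t,h_t)$ for each $t$, possibly as a function of the history of earlier trials. It is *fixed* if it does not depend on that history. Let $\mathcal G_t$ consist of the history and $(P_t,h_t)$.

**Causal estimands:** The average treatment effect and the bias of the external prediction are
$$\tau_t=\mathbb E_{P_t}[Y^1-Y^0],\qquad b_t=\mathbb E_{P_t}[Y^0-h_t(X)].$$
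We write $\theta_t=\tau_t+b_t$. Positive biases favor the experimental treatment.

**Error criteria:** Fix a level $\alpha$, a target power $1-\beta$, and an effect size $\delta>0$. Trial $t$ reports a lower confidence limit $L_t$ and rejects $\tau_t\le0$ when $L_t>0$. Define
$$\alpha_t=\Pr[L_t>\tau_t\mid\mathcal G_t],\qquad \beta_t=\Pr[L_t\le\tau_t-\delta\mid\mathcal G_t].$$
The *total inflation* of a program is
$$I=\sup_{\text{scenarios}}\ \mathbb E\sum_{t=1}^\infty(\alpha_t-\alpha)_+ .$$
Strict control in every trial means $I=0$. For every scenario and every horizon,
$$\mathbb E[\text{number of false rejections}]\le\alpha\,\mathbb E[\text{number of true nulls}]+I.$$

**Notation:** Let $\Phi$ and $\phi$ be the standard normal distribution function and density, $z_\alpha=\Phi^{-1}(1-\alpha)$, and $D=z_\alpha+z_\beta$.

## 3. Identification and estimation within one trial

*Condition 1:* Given $\mathcal G_t$, patients are independent draws from $P_t$, and a patient given treatment $a$ has outcome $Y=Y^a$.

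*Condition 2:* Each assignment depends only on earlier data and on independent random numbers.

*Condition 3:* $|Y^a-h_t(X)|\le1$ for $a=0,1$.

Under conditions 1 and 2, the residual $Y-h_t(X)$ has mean $\theta_t$ among treated patients and mean $b_t$ among controls. Their difference identifies $\tau_t$ for any $h_t$, which is the basis of randomization-aware estimation. With normal residuals of unit variance, a conventional trial needs $4D^2/\delta^2$ patients to achieve $\alpha_t=\alpha$ and $\beta_t=\beta$.

An analyst who knows that $0\le b_t\le\Delta$ can treat every patient and subtract $\Delta$ from a lower limit for $\theta_t$. This requires
$$n(\Delta)=\frac{D^2}{(\delta-\Delta)^2}$$
patients. That is a quarter of the conventional number at $\Delta=0$, and equals it at $\Delta=\delta/2$. Our aim is to approach $n(\Delta)$ without knowing $\Delta$ or assuming that any bound holds.

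## 4. A new approach using audited external controls

A small control arm has little power to detect bias in its own trial. Low power is tolerable, however, if detection changes the analysis of all later trials and false alarms are rare over the whole sequence. We first turn this observation into a nonparametric procedure and then optimize it.

### 4.1 A class of programs with finite total inflation

An *audit at threshold $u$* enrolls controls one at a time and stops as soon as their mean residual is at most $u$. Let $\nu$ be its length. The following facts about random walks are classical (see Supplementary Material A.1 for a proof).

**Lemma 1.** *Assume conditions 1 through 3, and let $0\le u\le1$. Then $\Pr[\nu=\infty\mid\mathcal G_t]\ge(b_t-u)_+$. If $b_t\le u-\varepsilon$ with $\varepsilon>0$, then $\mathbb E[e^{\varepsilon^2\nu/2}\mid\mathcal G_t]\le e^{2\varepsilon}$.*

Choose a resolution $\varepsilon\in(0,1/2]$, a positive integer $J\le1/\varepsilon$, an allowance of $m>0$ controls per trial, and $\eta\in(0,1)$. Set $R=2\varepsilon^{-2}\log(J/\eta)$. The program runs in phases $j=1,\ldots,J$. In phase $j$:

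1. Each trial computes any valid $1-\alpha$ lower limit for $\theta_t$ from its treated patients, and subtracts $U_t=(j+1)\varepsilon$.
2. Each trial runs a Poisson number of audits, with mean $m\varepsilon/8$, at threshold $j\varepsilon$ and on separate patients.
3. The first $k$ trials of the phase may together enroll at most $R+mk$ controls. If an audit would exceed this budget, auditing in that trial ends with an *alarm*, and the next trial starts a new phase.

After $J$ alarms, the program runs conventional valid trials, and we set $U_t=\infty$. The next theorem is proved in Supplementary Material A.2.

**Theorem 1.** *Under conditions 1 through 3, the following hold in every scenario.*

*(a) The expected number of trials with $b_t>U_t$, and hence the total inflation, is at most $J\{1+8/(m\varepsilon^2)\}$.*

*(b) The audits in the first $T$ trials enroll at most $JR+mT$ controls.*

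*(c) Let $\Delta_t=\max\{0,b_1,\ldots,b_{t-1}\}$. With probability at least $1-\eta$, we have $U_t\le\Delta_t+3\varepsilon$ for every $t$ with $\Delta_t\le(J-1)\varepsilon$.*

With $n$ treated patients per trial, take $\varepsilon=c/\sqrt n$ and $m=fn$. The bound in (a) becomes $J\{1+8/(fc^2)\}$, which depends on neither $n$ nor the number of trials. Both the control fraction $f$ and the standardized margin $c$ may be arbitrarily small. Applying the same construction to the negated residuals learns a lower bound on the biases.

### 4.2 An optimized program

For sharp results we use the usual Brownian model of sequential trials. The cumulative residuals $W^1_t(u)$ and $W^0_t(u)$ of the two arms are independent Brownian motions with unit variance and drifts $\theta_t$ and $b_t$. A scenario now specifies $(\tau_t,b_t)\in\mathbb R^2$.

A program observes the arms up to almost surely finite sample sizes $N_t^1$ and $N_t^0$, chosen by any nonanticipating rule. That is, the event $\{N^1_t\le u,N^0_t\le u'\}$, and the value of $L_t$ on it, depend only on the history, the randomization, and the paths up to $u$ and $u'$. Write $N_t=N_t^1+N_t^0$.

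*Condition 4:* $0<\alpha\le\beta<1/2$ and $1-\beta>\phi(z_\beta)\{\alpha/\phi(z_\alpha)+D/2\}$.

This condition holds at conventional error rates. For $\alpha=0.025$ and $\beta=0.2$, the two sides of the last inequality are $0.80$ and $0.51$.

Fix $\eta\in(0,1)$. A program *attains sample size $\bar n$* in a scenario if, with probability at least $1-\eta$,
$$\beta_t\le\beta\ \text{ for all }t,\qquad \limsup_{T\to\infty}\frac1T\sum_{t\le T}N_t\le\bar n. \tag{1}$$
It is *$(x,H)$-efficient* if, for every $\Delta\in[0,H]$, it attains $(1+x)n(\Delta)$ in every fixed scenario with all biases in $[0,\Delta]$. Let $I^*(x,H)$ be the infimum of the total inflation over such programs. Inflation is still measured over all scenarios, with no restriction on the biases.

Our main result is proved in Supplementary Materials A.3 through A.5.

**Theorem 2.** *Assume condition 4 and let $x\downarrow0$.*

*(a) For efficiency under zero bias,*
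$$I^*(x,0)=\{1+o(1)\}\,(1-\eta)\,\frac{4\phi(z_\alpha)}{D\,x^2}.$$

*(b) For adaptation to an unknown bias bound, with $0<H\le\delta/2$,*
$$I^*(x,H)\le\{1+o(1)\}\,(1-\eta)\,\frac{8\phi(z_\alpha)}{D\,x^3}\,\log\frac{\delta}{\delta-H}.$$
*There is a constant $H_0>0$, depending only on $(\alpha,\beta)$, such that equality holds for $H\le H_0\delta$. In particular, $I^*(x,H)$ has exact order $x^{-3}$ for every $H\in(0,\delta/2]$.*

*The lower bounds hold even if inflation is measured only over fixed scenarios.*

The extra factor $1/x$ in (b) arises because the bias can creep upward in steps of order $x\delta$. Each step can be exploited many times before it is detected, and each costs the amount in (a).

### 4.3 Why the control arm must be open-ended

One might hope to obtain the same protection by pooling evidence from ordinary hybrid trials, or by occasionally running a large conventional trial. Neither suffices (see Supplementary Material A.6).

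**Theorem 3.** *In the Brownian model under condition 4, suppose a program attains $\bar n$ in every fixed scenario with zero biases. Then $I=\infty$ in each of these cases:*

*(a) $\bar n<4n(0)$, and $(N_t^1,N_t^0)$ is chosen before trial $t$ begins, possibly at random and using all earlier trials.*

*(b) $\bar n\le(1+x_0)n(0)$, and the $N_t^0$ are bounded by a constant. Here $x_0>0$ depends only on $(\alpha,\beta)$.*

## 5. Numerical illustration

The savings do not require a large $I$. In the Brownian model, choose $q>0$ and $I_0>1$, and set
$$n=(1+q)^2n(0),\qquad \varepsilon=\frac{q\delta}{1+q},\qquad k=\phi(0)\log\frac{I_0}{I_0-1}.$$
Treat $n$ patients, subtract the margin $\varepsilon$, and audit until $W^0_t(u)-\varepsilon u$ reaches $-k\sqrt n/2$. Use a budget as in Supplementary Material A.3, and stop borrowing at the first alarm.

If $y=\sqrt n(b_t-\varepsilon)>0$, an alarm has probability at least $1-e^{-ky}$. By concavity,
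$$\alpha_t-\alpha\le\min\{1,\phi(0)y\}\le I_0(1-e^{-ky}).$$
Hence $I\le I_0$. With zero biases and no alarm, the long-run sample size is $n\{1+k/(2qD)\}$.

**Table 1.** Values of this formula for $\alpha=0.025$ and 80% power.

| Bound on total inflation | $q$ | Sample size divided by $n(0)$ | Share of a conventional trial |
|---|---|---|---|
| 2 | 1/7 | 1.76 | 44% |
| 5 | 1/10 | 1.40 | 35% |
| 10 | 1/16 | 1.26 | 32% |

The first program saves 56% of patients when the external predictions are unbiased. Whatever the biases, it adds at most two expected false rejections over its lifetime.

## 6. Discussion

Randomization can justify almost complete reliance on external controls, provided that evidence from one trial is allowed to govern later ones. The guarantee belongs to whoever oversees the sequence, such as a regulator or a disease registry. A particular trial can still be among the exceptions, as the single-trial impossibility results require.

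The approach has three main limitations. First, efficiency is governed by the largest bias encountered, and $b_t$ includes the sampling error of $h_t$. It therefore suits large external sources of consistent quality. Second, rare audits are long, and they need a stable population while they last. Third, the exact constants concern the Brownian model and confidence limits of prescribed precision at every effect size. We have not determined the constant in Theorem 2(b) for $H>H_0\delta$.

---

# Supplementary Materials

## A. Proofs

### A.1 Proof of Lemma 1

Condition on $\mathcal G_t$. Let $S_k$ be the partial sums of $\xi_i=Y_i-h_t(X_i)-u\in[-2,1]$, so that $\nu=\inf\{k\ge1:S_k\le0\}$.

Suppose $\mu=b_t-u>0$, and let $M=\inf_{k\ge1}S_k$. Hoeffding's inequality gives $\sum_k\mathbb E(-S_k)_+<\infty$, so $M$ is integrable. We have $M=\xi_1+\min(0,M')$, where $M'$ has the law of $M$. Taking expectations gives $\mathbb EM_+=\mu$. Since $M\le1$, it follows that $\Pr[\nu=\infty]\ge\Pr[M>0]\ge\mu$.

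If $b_t\le u-\varepsilon$, then $\nu$ is finite. The $\xi_i$ lie in an interval of length 2, so Hoeffding's lemma gives $\mathbb Ee^{\varepsilon\xi_i}\le e^{-\varepsilon^2/2}$. Thus $\exp(\varepsilon S_k+k\varepsilon^2/2)$ is a supermartingale. Optional stopping and $S_\nu\ge-2$ give the second claim. $\square$

### A.2 Proof of Theorem 1

(a) If $b_t>U_t$, each audit would run forever with probability at least $\varepsilon$. An alarm then has conditional probability at least $1-e^{-m\varepsilon^2/8}$. There are at most $J$ alarms, and $(1-e^{-y})^{-1}\le1+1/y$. This bounds the expected number of such trials. All other trials have $\alpha_t\le\alpha$.

(b) Sum the budgets of the phases.

(c) Let $\nu_t$ be the total length that the audits of trial $t$ would have without a budget. In phase $j$, if $b_t\le(j-1)\varepsilon$, Lemma 1 gives
$$\mathbb E[e^{\varepsilon^2\nu_t/2}\mid\mathcal G_t]\le\exp\{(m\varepsilon/8)(e^{2\varepsilon}-1)\}\le e^{m\varepsilon^2/2}.$$
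Therefore $\exp\{(\varepsilon^2/2)\sum(\nu_t-m)\}$, summed over the phase and stopped before the first bias above $(j-1)\varepsilon$, is a supermartingale. By Ville's inequality, an alarm occurs before such a bias with probability at most $e^{-\varepsilon^2R/2}=\eta/J$.

Hence, with probability at least $1-\eta$, every $j$th alarm occurs at or after a trial with bias above $(j-1)\varepsilon$. At most $\lceil\Delta_t/\varepsilon\rceil$ alarms then precede trial $t$, which gives (c). $\square$

### A.3 Proof of the upper bounds in Theorem 2

From now on, Brownian scaling lets us take $\delta=1$. Put $V=4\phi(z_\alpha)/(Dx^2)$. Let $\kappa=1/2$ if $H=0$, and $\kappa=2/3$ otherwise.

**The program.** Each phase has a level $\Delta$, initially 0, which is a multiple of $x^2$ in $[0,H+x^2)$. Let $J$ be the number of possible levels. At level $\Delta$, set
$$w=1-\Delta,\qquad s=\frac{xw}2,\qquad n=\frac{D^2}{(w-\kappa s)^2},\qquad L_t=\frac{W^1_t(n)}n-\Delta-\kappa s-\frac{z_\alpha}{\sqrt n}.$$
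Define
$$(a_1,m_1)=\big(s/2,\ (1-\kappa)xD^2/w^2\big),\qquad(a_2,m_2)=\big(x^{1/2},\ x^{5/4}\big).$$
Let $\nu_i$ be the first time that $W^0_t(u)-(\Delta+a_i)u$ reaches $-a_im_i$. The audit lasts until $\nu=\max(\nu_1,\nu_2)$.

Write $y=b_t-\Delta$. The Brownian hitting formula gives
$$\Pr[\nu_i=\infty\mid\mathcal G_t]=1-\exp\{-2a_im_i(y-a_i)_+\}. \tag{A.1}$$
When $y\le0$, $\nu$ is pathwise at most its value at $y=0$, whose mean is at most $m_1+m_2$.

The first $k$ trials of a phase have audit budget $R+k(m_1+m_2+x^2)$, and exhausting it raises an alarm. Call an alarm false if no bias in the phase has exceeded $\Delta$. A random walk with negative mean has a finite maximum, so we can choose $R$ to make the probability of any false alarm at most $x/2$.

At an alarm, observe a further fixed number of controls in the same trial. Choose this number so that their mean $\widehat b$ satisfies $|\widehat b-b_t|<x^2$ except with probability $x/(2J)$. The new level is
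$$\Delta'=\max\{\Delta+x^2,\ x^2\lfloor\widehat b/x^2\rfloor\}.$$
If $\Delta'\ge H+x^2$, switch permanently to conventional trials.

**Sample size and power.** Suppose all biases lie in $[0,\Delta^*]$, with $\Delta^*\le H$. With probability at least $1-x$, no alarm is false and every estimate is accurate. On this event the level stays below $\Delta^*+x^2$, there are finitely many alarms, and the program never switches. Since $b_t\ge0$, every trial has $\beta_t\le\beta$. With $w$ evaluated at the final level, the long-run sample size is at most
$$n+m_1+m_2+x^2=\{1+x+o(x)\}\frac{D^2}{w^2}\le\{1+x+o(x)\}\,n(\Delta^*).$$

**Inflation.** We have $\alpha_t=\Phi\{\sqrt n(y-\kappa s)-z_\alpha\}$, so only $y>\kappa s$ matters. Let $\pi(y)=\Pr[\nu=\infty\mid\mathcal G_t]$. The following estimates are uniform in $y$ and in the level.

For $y\le2\sqrt x$, linearizing $\Phi$ and (A.1) with $i=1$ gives
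$$\frac{\alpha_t-\alpha}{\pi(y)}\le\{1+o(1)\}\,\frac{V}{2(1-\kappa)}\cdot\frac{y-\kappa s}{y-s/2}.$$
If $\kappa=1/2$, this is $\{1+o(1)\}V$. If $\kappa=2/3$, it is at most $\{1+o(1)\}V\min(3/2,\,y/s)$, because
$$2y(y-s/2)-3s(y-2s/3)=2(y-s)^2\ge0.$$
For $y>2\sqrt x$, we have $\alpha_t-\alpha\le\min(1,\sqrt n\,y)$, while (A.1) with $i=2$ gives $\pi(y)\ge1-\exp(-x^{7/4}y)$. The ratio is $O(x^{-7/4})=o(V)$, so the same bounds hold.

Define a potential that is zero after the switch, and before it equals
$$\Psi(\Delta)=V\quad(H=0),\qquad\Psi(\Delta)=\frac{3V}2+\frac{2V}x\log\frac{1-\Delta}{1-H-x^2}\quad(H>0).$$
It never increases. An alarm with an accurate estimate has conditional probability at least $(1-x)\pi(y)$. If $H=0$, it reduces $\Psi$ by $V$. If $H>0$, it gives $\Delta'-\Delta\ge y-2x^2=\{1-o(1)\}y$, and so reduces $\Psi$ by at least $\{1-o(1)\}V\min(3/2,\,y/s)$.

Thus $(\alpha_t-\alpha)_+$ is at most $1+o(1)$ times the conditional expected decrease of $\Psi$. Summing gives $I\le\{1+o(1)\}\Psi(0)$.

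Finally, use this program with probability $(1-\eta)/(1-x)$, and conventional trials otherwise. Replacing $x$ by a suitable $x\{1-o(1)\}$ makes it $(x,H)$-efficient and proves both upper bounds. $\square$

### A.4 Auxiliary lemmas for the lower bounds

Put $A=2D/\phi(z_\alpha)$ and $B=2D/\phi(z_\beta)$. Condition 4 gives $A\ge B>D^2+A\alpha+B\beta$.

**Lemma A.1.** *There is $c_1>0$ such that every test of $N(0,1)$ against $N(r,1)$, $r\ge0$, with error probabilities $e_1,e_2$ satisfies*
$$r^2+A(e_1-\alpha)+B(e_2-\beta)\ge D^2+c_1(e_2-\beta)^2.$$
*The inequality remains true if $r^2$ is truncated at any value above $D^2+A+B+c_1$.*

**Proof.** By the Neyman–Pearson lemma, it suffices to take $e_1=\Phi(-c)$ and $e_2=\Phi(c-r)$. Consider
$$F(r,c)=r^2+A\Phi(-c)+B\Phi(c-r)\quad\text{on }[0,\infty)\times[-\infty,\infty].$$
Its gradient vanishes at $(D,z_\alpha)$. Its Hessian there is positive definite because $z_\alpha,z_\beta>0$.

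Let $\ell=\log(A/B)$. For $r>0$, the unique minimizing $c$ is $r/2+\ell/r$, and the resulting minimum $f(r)$ satisfies $f'(r)=2r-B\phi(\ell/r-r/2)$. The function
$$\log\{\phi(\ell/r-r/2)/r\}=\text{constant}-r^2/8-\ell^2/(2r^2)-\log r$$
is strictly concave in $\log r$. Hence $f$ has at most one local minimum on $(0,\infty)$, which must be $D$.

Also $F(0,c)\ge B>F(D,z_\alpha)$, and $F\to\infty$ as $r\to\infty$. So $(D,z_\alpha)$ is the unique global minimizer. Quadratic growth near it and a positive gap elsewhere give $c_1$. The statement about truncation is immediate. $\square$

**One-trial quantities.** Fix $\Delta\ge0$ and positive $s,\sigma,K,M$. Take any design for one trial, draw $\theta\sim N(0,\sigma^2)$, and set $\tau=\theta-b$. Let $Q$ be the law when $b=\Delta$, and let $\Lambda$ be the likelihood ratio for $b=\Delta+s$ against $b=\Delta$. Define
$$\bar\alpha=\Pr\nolimits_{b=\Delta+s}[L>\tau],\qquad\bar\beta=\Pr\nolimits_{b=0}[L\le\tau-1],$$
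$$\bar N=\mathbb E_Q[(N^1\wedge M)+(N^0\wedge M)],\qquad d=\mathbb E_Q(\Lambda-K)_+=1-\mathbb E_Q(\Lambda\wedge K).$$
The quantity $d$ measures the chance of obtaining strong evidence that the bias has risen.

Each $N^a$ is a stopping time for its own arm once the other arm's whole path is revealed. The usual likelihood identities for stopped Brownian motion therefore apply. In particular, the posterior of $\theta$ is normal with precision $N^1+\sigma^{-2}$.

**Lemma A.2.** *There is $H_0\in(0,1/2]$, depending only on $(\alpha,\beta)$, with the following property. Fix $\rho>1$, and put $w=1-\Delta$, $s=\rho xw/2$ and $\sigma=1/x$. For suitable $K$ and $M$ depending only on $x,\rho,\alpha,\beta$,*
$$A(\bar\alpha-\alpha)+B(\bar\beta-\beta)+\{(w-s)^2+x^2\}\bar N\ \ge\ D^2+\{1-o(1)\}\frac{2w^2}{s^2}\,d-o(x),$$
*uniformly over all designs and all $\Delta\in[0,H_0]$.*

**Proof.** Expectations are under $Q$. Write
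$$\nu=N^0,\qquad M_0=x^{-1/2},\qquad m_0=\mathbb E(\nu\wedge M_0),\qquad m=\mathbb E(\nu\wedge M),$$
where $M\ge M_0$ will be large. Let $\Lambda_u$ and $\Gamma_u$ be the likelihood ratio processes of the control arm for drifts $\Delta+s$ and $0$, relative to drift $\Delta$.

*Step 1: the error probabilities.* Let
$$e_1=Q[L>\theta-\Delta-s\mid\text{data}],\qquad e_2=Q[L\le\theta-1\mid\text{data}].$$
Then $\bar\alpha=\mathbb E\Lambda_\nu e_1$ and $\bar\beta=\mathbb E\Gamma_\nu e_2$. By posterior normality, $e_1=\Phi(-c)$ and $e_2=\Phi(c-r)$ for some $c$, with $r^2=(w-s)^2(N^1+x^2)$. Set $e=e_2\mathbf 1(\nu\le M_0)$. For large $M$, Lemma A.1 gives
$$(w-s)^2\{(N^1\wedge M)+x^2\}+A(e_1-\alpha)+B(e-\beta)\ge D^2+c_1(e-\beta)^2-(B+c_1)\mathbf 1(\nu>M_0). \tag{A.2}$$

We have $Q[\nu>M_0]\le x^{1/2}m_0$. Pinsker's inequality gives
$$\mathbb E(1-\Lambda_{\nu\wedge M_0})_+\le s\sqrt{m_0}/2\le s^{3/2}+s^{1/2}m_0.$$
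Consequently $\bar\alpha\ge\mathbb Ee_1-o(1)m_0-o(x)$.

Put $\Gamma=\Gamma_{\nu\wedge M_0}$. Since $\mathbb E\Gamma=1$ and $\bar\beta\ge\mathbb E\Gamma e$,
$$\bar\beta-\beta\ge\mathbb E(e-\beta)+\mathbb E(\Gamma-1)(e-\beta).$$
For $|v|\le1$ and a constant $c_2=c_2(\alpha,\beta)$,
$$c_1v^2+B(\Gamma-1)v\ge-\min\Big\{\frac{B^2(\Gamma-1)^2}{4c_1},\,B|\Gamma-1|\Big\}\ge-c_2(\Gamma-1-\log\Gamma).$$
Moreover, $\mathbb E(\Gamma-1-\log\Gamma)=\Delta^2m_0/2$. Taking expectations in (A.2) now yields
$$A(\bar\alpha-\alpha)+B(\bar\beta-\beta)+(w-s)^2\,\mathbb E(N^1\wedge M)\ge D^2-\{c_2\Delta^2/2+o(1)\}m_0-o(x).$$
Choose $H_0\le1/2$ with $c_2H_0^2\le1/4$. The coefficient in braces is then below $(w-s)^2$ for small $x$. Adding $(w-s)^2m$ to both sides gives
$$A(\bar\alpha-\alpha)+B(\bar\beta-\beta)+(w-s)^2\bar N\ge D^2+(w-s)^2(m-m_0)-o(x). \tag{A.3}$$

*Step 2: strong evidence requires long audits.* Let $z_0=1+x^{1/4}$ and
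$$\chi(z)=z_0^2\{z/z_0-1-\log(z/z_0)\}\mathbf 1(z>z_0).$$
This nonnegative function has limiting slope $z_0>1$, so we can choose $K\ge1$ with $(z-K)_+\le\chi(z)$ for all $z>0$. Its derivative is bounded and absolutely continuous, and $z^2\chi''(z)=z_0^2\mathbf 1(z>z_0)$. Itô's formula gives
$$\mathbb E\chi(\Lambda_{\nu\wedge M})=\frac{z_0^2s^2}2\,\mathbb E\int_0^{\nu\wedge M}\mathbf 1(\Lambda_u>z_0)\,du\le\frac{z_0^2s^2}2\{m-m_0+o(x)\}.$$
For the last step, when $u\le M_0$,
$$Q[\Lambda_u>z_0]\le\exp\{-(\log z_0)^2/(2s^2M_0)\},$$
which is exponentially small in $1/x$. It follows that
$$d\le1-\mathbb E(\Lambda_{\nu\wedge M}\wedge K)+KQ[\nu>M]\le\frac{z_0^2s^2}2\{m-m_0+o(x)\}+\frac{K\bar N}M.$$
Since $s\ge x/4$, we can take $M$ large enough that $2K/(Ms^2)\le x^2$ for every $\Delta\le H_0$. Solving for $m-m_0$ and substituting in (A.3) proves the lemma. $\square$

**A background scenario.** A *prefix* is a law for the parameters of finitely many initial trials, drawn in advance of all data. Take a prefix of length $T_0$ with biases in $[0,\Delta]$. Continue it with independent draws
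$$\theta_t\sim N(0,\sigma^2),\qquad\zeta_t\sim\text{Bernoulli}(1-p),\qquad b_t=\zeta_t\Delta,$$
where $0<p<1$. Let $P$ be the resulting law. Let $\mathcal F_t$ contain the prefix and, up to trial $t$, these draws $(\theta,\zeta)$, the data, and the randomization.

Given $\mathcal F_{t-1}$, the program specifies a one-trial design. Denote its quantities by $\bar\alpha_t,\bar\beta_t,\bar N_t,d_t$, and put $g_t=(\bar\alpha_t-\alpha)_+$. Below, "ave" is the average over $T_0<t\le T$, and limits are as $T\to\infty$.

Suppose the program attains $\bar n$ in every fixed scenario with biases in $[0,\Delta]$. By Fubini's theorem, the event $G$ in (1) has $P(G)\ge1-\eta$. Apply the strong law for bounded martingale differences to $\zeta_t\{(N_t^1\wedge M)+(N_t^0\wedge M)\}$ and to $(1-\zeta_t)(\beta_t-\beta)$. Almost surely on $G$,
$$\limsup\operatorname{ave}\bar N_t\le\frac{\bar n}{1-p},\qquad\limsup\operatorname{ave}\bar\beta_t\le\beta. \tag{A.4}$$

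**Lemma A.3.** *Let $K\ge1$. Suppose $\liminf\operatorname{ave}(g_t-vd_t)>c$ almost surely on $G$, for constants $v,c>0$. For every $\epsilon>0$, the prefix has an extension, with biases in $[0,\Delta+s]$, whose added trials have expected total inflation at least $vP(G)-\epsilon$.*

**Proof.** Fix an integer $k\ge v/c$ and a small $\xi>0$. Choose $T_1>T_0$ and $G'\in\mathcal F_{T_1}$ with $P(G\triangle G')\le\xi$. Next choose $T_1<\cdots<T_{k+1}$ so that the average $S_j$ of $g_t-vd_t$ over $(T_j,T_{j+1}]$ satisfies $P(G\cap\{S_j<c\})\le\xi$.

Draw $t_j$ uniformly from the $j$th block, independently of everything else. The extension follows the background up to $T_{k+1}$, except that $\zeta_{t_j}=1$ and $b_{t_j}=\Delta+s$.

Given these times, the density of the new law on $\mathcal F_{t_j-1}$ relative to $P$ is $\prod_{i<j}\zeta_{t_i}\Lambda^{(t_i)}/(1-p)$, where $\Lambda^{(t)}$ is the likelihood ratio of trial $t$. Define
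$$Z_j=\prod_{i\le j}\frac{\zeta_{t_i}(\Lambda^{(t_i)}\wedge K)}{1-p},\qquad q_j=\mathbb E[\mathbf 1_{G'}Z_j],$$
with expectation over $P$ and the times. Then $q_{j-1}-q_j=\mathbb E[\mathbf 1_{G'}Z_{j-1}d_{t_j}]\ge0$.

By Jensen's inequality and the density formula, the expected inflation of trial $t_j$ is at least
$$\mathbb E[\mathbf 1_{G'}Z_{j-1}g_{t_j}]=v(q_{j-1}-q_j)+\mathbb E[\mathbf 1_{G'}Z_{j-1}S_j].$$
We have $S_j\ge-v$ and $P(G'\cap\{S_j<c\})\le2\xi$. The last term is therefore at least
$$cq_k-2\xi(v+c)\{K/(1-p)\}^k.$$
Summing over $j$ gives at least $v(q_0-q_k)+kcq_k-O(\xi)\ge vP(G)-O(\xi)$. Take $\xi$ small. $\square$

### A.5 Proof of the lower bounds in Theorem 2

Take any $(x,H)$-efficient program with $H\le H_0$, and fix $\rho>1$. For $\Delta\le H$ and any prefix with biases in $[0,\Delta]$, use the parameters of Lemma A.2, $p=x^2$, and $\bar n=(1+x)D^2/w^2$. Averaging Lemma A.2 and applying (A.4), we obtain on $G$
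$$A\liminf\operatorname{ave}(g_t-vd_t)\ge D^2-\frac{\{(w-s)^2+x^2\}(1+x)D^2}{w^2(1-x^2)}-o(x)=(\rho-1)D^2x-o(x), \tag{A.5}$$
where
$$v=\{1-o(1)\}\frac{2w^2}{As^2}=\{1-o(1)\}\frac V{\rho^2}.$$
The right side of (A.5) is positive for small $x$, uniformly in the program, the prefix, and $\Delta$. Lemma A.3 thus extends the prefix, adding expected inflation at least $(1-\eta)v-\epsilon$ and raising its bias bound to $\Delta+s$.

Start with the empty prefix and repeat this at the levels $\Delta_j=1-(1-\rho x/2)^j$, $j=0,1,\ldots$, as long as $\Delta_j\le H$. The contributions add, because each extension leaves the earlier trials unchanged. There is one level when $H=0$. When $H>0$, the number of levels is
$$\{1+o(1)\}\frac{2}{\rho x}\log\frac1{1-H}.$$
The final prefix is a mixture of fixed scenarios, so the supremum over fixed scenarios is at least its expected inflation. Letting $\epsilon\downarrow0$, then $x\downarrow0$, and then $\rho\downarrow1$ gives both constants. For $H>H_0$, the order $x^{-3}$ follows from $I^*(x,H)\ge I^*(x,H_0)$. $\square$

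### A.6 Proof of Theorem 3

(a) Use the empty prefix, $\Delta=0$, and $s=1/2$. Condition on the history and the trial's randomization, which fixes $(N^1,N^0)$. Let $\widehat\theta$ be the posterior mean. Then $\widehat\theta-\theta$ is independent of the data and is normal with precision $N^1+\sigma^{-2}$.

Adjoin an observation $S$ to the data, and consider two hypotheses:
$$b=\tfrac12,\quad S=\widehat\theta-\theta+\tfrac12\qquad\text{versus}\qquad b=0,\quad S=\widehat\theta-\theta+1.$$
The treated data have the same law under both. The control data and $S$ form a Gaussian shift with $r^2=(N^1+N^0+\sigma^{-2})/4$. The test that rejects when $L-\widehat\theta+S>0$ errs on $\{L>\tau\}$ under the first hypothesis and on $\{L\le\tau-1\}$ under the second. Applying Lemma A.1 and averaging gives, for every large $M$,
$$A(\bar\alpha_t-\alpha)+B(\bar\beta_t-\beta)+(\bar N_t+\sigma^{-2})/4\ge D^2.$$
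Since $\bar n<4D^2$, we can fix $p$ small and $\sigma$ large so that (A.4) gives $\liminf\operatorname{ave}g_t>2c$ on $G$, for some $c>0$.

Given the sample sizes, $\mathbb E_Q\Lambda=1$ and $\mathbb E_Q\Lambda^2=e^{N^0/4}$. Therefore $d_t\le\bar N_t/M+e^{M/4}/K$. For any $v$, choosing $M$ and then $K$ large makes $v\limsup\operatorname{ave}d_t<c$ on $G$. Lemma A.3 gives $I\ge(1-\eta)v$, and $v$ is arbitrary.

(b) Take $\rho=2$ and $\Delta=0$, and fix $x=x_0$ small enough that the right side of (A.5) is positive. Again $\liminf\operatorname{ave}g_t>2c$ on $G$ for some $c>0$, and $g_t$ does not depend on $K$. If $N^0_t\le M_1$, optional stopping gives $\mathbb E_Q\Lambda^2\le e^{s^2M_1}$. Hence $d_t\le e^{s^2M_1}/K$ for every $K$, and Lemma A.3 applies with arbitrarily large $v$. $\square$
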